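\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{{\LARGE\sf Exponential Fixation at Every Density for the Zero-Temperature
Stochastic Ising Model on the Hexagonal Lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider zero-temperature Glauber dynamics for the homogeneous Ising
ferromagnet on the hexagonal lattice, started from i.i.d.\ spins with a
density $\lambda$ of $+1$'s. Camia, Newman and Sidoravicius used percolation
theory to bound by $e^{-c\sqrt t}$ the probability that a given site flips
after time $t$, for $\lambda$ not too close to $1/2$. We give a short,
self-contained proof that uses no percolation theory. It yields the bound
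$e^{-ct}$ for every $\lambda$, including $1/2$, as those authors conjectured.
Their theorem on synchronous dynamics follows from the same argument.
\end{abstract}

\section{Introduction}

Let $\mathbb H$ be the hexagonal lattice, and let $\mathcal N(x)$ be the set
of the three neighbors of a site $x$. We study the following Markov process
$\sigma^t$, $t\ge 0$, on $\{-1,+1\}^{\mathbb H}$. The sites carry independent
Poisson clocks of rate $1$, and when the clock at $x$ rings, the spin at $x$
takes the sign of the majority of $\mathcal N(x)$. A ring that changes the
spin is a \emph{flip}. We write $\omega$ for the realization of the clocks and
$P_\omega$ for its law. The initial spins are i.i.d., equal to $+1$ with
probability $\lambda\in[0,1]$, and their joint law is $P_{\sigma^0}$. This is
the zero-temperature dynamics of the homogeneous ferromagnet with no external
field. Almost surely each spin is eventually constant \cite{NNS}, and the speed
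of this fixation is measured by
\begin{equation}
\tilde p(t)=(P_{\sigma^0}\times P_\omega)
(\text{the origin flips at some time later than } t).
\end{equation}

Exponential decay of $\tilde p$ was established by Newman and Stein \cite{NS}
on the ladder $\mathbb Z\times\{0,1\}$, and by Howard \cite{Howard} on the
tree of degree three for large $\lambda$. On $\mathbb H$ it was suggested in
\cite{NS} and conjectured for all $\lambda$ in \cite[Remark 2.4]{CNS}.
Simulations support the conjecture \cite{HN,BCPT}. The main result of Camia,
Newman and Sidoravicius for this process \cite[Theorems 1 and 2]{CNS} is that
there is a $\bar\lambda$, strictly below the site percolation threshold of
$\mathbb H$, such that
\begin{equation}\label{stretched}
\tilde p(t)\le e^{-c\sqrt t}\qquad\text{for }\lambda\in(\bar\lambda,1].
\end{equation}
Their proof encloses the origin in a stable plus loop. The loop is supplied by
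exponential crossing estimates for supercritical percolation, and the
enhancement theorem of Aizenman and Grimmett \cite{AG} is needed to get below
the threshold. We know of no later proof or improvement of (\ref{stretched}).

Here we prove the conjecture, and with it (\ref{stretched}), without
constructing any loop around the origin. A late flip comes at the end of a
long chain of flips, each triggered by the one before. Such a chain cannot
touch a hexagon that is initially all minus. If the chain were independent of
the positions of these hexagons, its length would plainly have an exponential
tail. We show that this is almost the case: once the histories of the origin
and its three neighbors are given, the chain does not depend on which hexagons
of a fixed tiling were set to minus. There are only polynomially many such
histories, so a union bound finishes the proof.

Several ingredients come from earlier work. The chains are a version of
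Howard's \emph{cascades} \cite{Howard}, which appear also in
\cite[Section 4]{CNS}. That each site flips a bounded number of times is
\cite[Proposition 2.3]{CNS}, and we include a short variant of its proof. The
stability of a path whose two ends keep their sign is noted, for a related
automaton, in \cite[Lemma 3.1]{CNS2}. The closest precedent for our use of a
tiling is the proof of \cite[Theorem 3]{CNS}, where disjoint stable triangles
stop the exploration of an initial cluster. Our marked tiles also resemble the
ghost field of percolation theory \cite{AB}. What is new is
Lemma~\ref{same}, which replaces the exploration and makes the idea work for
random clocks. No result from these papers is assumed below.

Section 2 treats the continuous time process. In Section 3 we deduce the
exponential bound of \cite{CNS} for synchronous dynamics.

\section{Homogeneous ferromagnet}

All trajectories are taken to be right-continuous. We use two properties of
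the clocks, which hold almost surely:
\begin{itemize}
\item[(i)] neighboring sites never ring at the same time;
\item[(ii)] for each $x$ and $t$, there is a finite bound on the number $k$ of
terms in a sequence of rings $(z_1,s_1),\dots,(z_k,s_k)$ with $z_1=x$,
$z_{j+1}\in\mathcal N(z_j)$ and $t\ge s_1>\dots>s_k$.
\end{itemize}
Property (ii) holds because the expected number of such sequences is
$3^{k-1}t^k/k!$, which tends to $0$. We call the least bound the \emph{depth}
of $(x,t)$. Induction on the depth defines $\sigma^t_x$ for every initial
configuration. Until the proof of Theorem~\ref{main}, $\omega$ is any fixed,
locally finite collection of rings satisfying (i) and (ii).

A \emph{cell} is an elementary hexagon of $\mathbb H$. Color the cells with
three colors so that adjacent cells differ, and call the cells of one chosen
color \emph{tiles}. Every site belongs to exactly one tile.

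\begin{prop}\label{nine}
For any initial configuration, a cell of constant sign never changes, and no
site flips more than $9$ times.
\end{prop}

{\bf Proof.} Call an edge \emph{unsatisfied} if its ends have opposite spins.
A flip at $x$ requires two unsatisfied edges at $x$, and it reverses the status
of all three. Each cell containing $x$ contains two of these three edges, at
least one of which is unsatisfied. This gives the first claim, and shows that
the number of unsatisfied edges of a cell never increases. (By (i),
simultaneous flips can be performed one at a time.) Moreover, two unsatisfied
edges at $x$ lie on a common cell, whose number drops by $2$ when $x$ flips.
This can happen at most three times for each of the three cells at $x$.
\hfill$\Box$

\begin{thm}\label{main}
For every $\lambda\in[0,1]$ there is a $c\in(0,\infty)$ such that, for all
$t\ge0$,
\begin{equation}
\tilde p(t)\le \min\{e^{-ct},\,e^{-c\sqrt t}\}.
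\end{equation}
\end{thm}

The proof rests on one definition and two lemmas. Suppose that $x$ flips to
$+1$ at time $t$ and that this is not its first ring. Let $r$ be its preceding
ring. Then $x$ is minus throughout $[r,t)$, and the majority of
$\mathcal N(x)$ is minus at time $r$ and plus at time $t$. So some neighbor of
$x$ flips to $+1$ during $(r,t)$. The latest such flip is the \emph{parent} of
the flip $(x,t)$, with ties broken by a fixed ordering of the sites. A flip at
a first ring has no parent.

\begin{df}
The \emph{cascade} of a flip $(x_0,t_0)$ to $+1$ is the sequence of flips
$(x_0,t_0),\dots,(x_L,t_L)$ in which each term is followed by its parent and
the last term has none. It is finite by {\rm (ii)}, and $L$ is its
\emph{length}.
\end{df}

For $i<L$, let $r_i$ be the ring at $x_i$ that precedes $t_i$. By construction,
\begin{equation}\label{casc}
r_i<t_{i+1}<t_i,\qquad\text{and $x_i$ is minus throughout }[r_i,t_i).
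\end{equation}
Let $W=\{0\}\cup\mathcal N(0)$. Given a configuration $\xi$ and a set $M$ of
tiles, let $\xi^M$ be the configuration equal to $-1$ on the tiles of $M$ and
to $\xi$ elsewhere.

\begin{lemma}\label{same}
Let $\sigma$ and $\eta$ be the processes started from $\xi^M$ and $\xi^{M'}$,
with the same clocks. Suppose that they agree on $W$ throughout $[0,t]$ and
that the origin flips to $+1$ at time $t$. Then this flip has the same cascade
in $\sigma$ as in $\eta$.
\end{lemma}

{\bf Proof.} Say that $x$ is \emph{anchored} at time $s$ if some self-avoiding
path, possibly consisting of $x$ alone, joins $x$ to a tile of $M$, avoids the
origin, and is entirely minus in $\sigma^s$. The origin is never anchored. For
the process $\sigma$, notice that:
\begin{itemize}
\item[(a)] a minus site $x\ne0$ with an anchored neighbor is anchored;
\item[(b)] a path that anchors $x$ stays minus for as long as $x$ does.
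\end{itemize}
For (b), the last site of the path never flips, by Proposition~\ref{nine}, and
an interior site cannot be the first to flip because it has two minus
neighbors.

\medskip
\emph{Step 1. If $s\le t$, $\sigma^s_x=-1$ and $\eta^s_x=+1$, then $x$ is
anchored at time $s$.}

Such an $x$ is not the origin. We use induction on the depth of $(x,s)$. If $x$
has not rung by time $s$, then it lies in a tile of $M$ and is anchored.
Otherwise let $r\le s$ be its last ring. Two of its three neighbors are minus
in $\sigma^r$ and two are plus in $\eta^r$, so some neighbor $y$ is both. The
depth of $(y,r)$ is less than that of $(x,s)$, so $y$ is anchored at time $r$.
Then $x$ is anchored at time $r$ by (a), and at time $s$ by (b).

\medskip
\emph{Step 2. In the $\sigma$-cascade of $(0,t)$, for each $i<L$, the site
$x_i$ is not anchored at any time in $[r_i,t_i)$.}

This is true for $x_0=0$. Assume it for $i-1$, and suppose that some path
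anchors $x_i$ at a time in $[r_i,t_i)$. Since $x_i$ flips, it is not in a tile
of $M$, so the path has a second site $z$. By (b) the path is still minus just
before $t_i$. By (i), $z$ does not ring at $t_i$, so it is anchored at time
$t_i$. Now $x_i$ flips to $+1$ at time $t_i$, and so has at most one minus
neighbor at that time. By (\ref{casc}), $x_{i-1}$ is such a neighbor. Hence
$x_{i-1}=z$ is anchored at time $t_i\in[r_{i-1},t_{i-1})$, a contradiction.

\medskip
\emph{Step 3. The two cascades coincide.}

Suppose that they agree up to $(x_i,t_i)$. Whether this flip has a parent
depends only on the clocks. If it has one, the parent is determined by the
spins on $\mathcal N(x_i)$ during $[r_i,t_i)$, so it is enough to show that
$\sigma$ and $\eta$ agree there. If $x_i=0$, this is our hypothesis. If
$x_i\ne0$, then by (\ref{casc}), (a) and Step 2, no neighbor of $x_i$ is
anchored during $[r_i,t_i)$. By Step 1, none is minus in $\sigma$ while plus in
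$\eta$. The same argument with the two processes exchanged rules out the
opposite discrepancy. \hfill$\Box$

\medskip
Let $L_T$ be the length of the cascade of the origin's last flip to $+1$ in
$[0,T]$, with $L_T=-\infty$ if there is no such flip. Let $N_T$ be the total
number of rings at the sites of $W$ during $[0,T]$.

\begin{lemma}\label{long}
Let $0<\lambda<1$, $q=(1-\lambda)^6$ and $\rho=(1-q)^{1/54}<1$. For fixed
$\omega$ and all $n\ge0$,
\begin{equation}
P_{\sigma^0}(L_T\ge n)\le 16\,(N_T+1)^{36}\rho^{\,n}.
\end{equation}
\end{lemma}

{\bf Proof.} Put each tile in $M$ independently with probability $q$.
Independently of $M$, sample $\xi$ from the product over tiles of the following
law: six i.i.d.\ spins of density $\lambda$, conditioned not to be all minus.
Then $\xi^M$ has law $P_{\sigma^0}$. We fix $\xi$ and use only the randomness
of $M$.

By the \emph{history} we mean the trajectory of the spins on $W$ during
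$[0,T]$. For each of the four sites, it consists of an initial sign and at most
$9$ flip times, chosen among at most $N_T$ rings. So there are at most
$16(N_T+1)^{36}$ possible histories.

Consider a history $h$ produced by some set of tiles for which $L_T\ge n$. The
history determines the time of the origin's last flip to $+1$ in $[0,T]$. By
Lemma~\ref{same}, all sets of tiles that produce $h$ give this flip the same
cascade $\Gamma_h$, which is therefore not random. It consists of more than $n$
distinct flips. A tile accounts for at most $6\cdot9=54$ flips, so $\Gamma_h$
visits at least $n/54$ tiles. If $M$ produces $h$, then none of these tiles is
in $M$, since the tiles of $M$ never change. This has probability at most
$(1-q)^{n/54}=\rho^n$. Summing over $h$ and averaging over $\xi$ proves the
lemma. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}.} Nothing flips if $\lambda\in\{0,1\}$, so let
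$0<\lambda<1$. Let $E_n$ be the event that the origin flips to $+1$ during
$(4n,4n+4]$. On $E_n$, either $L_{4n+4}\ge n$, or there is a cascade
$(x_0,t_0),\dots,(x_k,t_k)$ with $x_0=0$, $k<n$ and $t_0>4n$.

The variable $N_{4n+4}$ is Poisson with mean $16(n+1)$. By Lemma~\ref{long},
the first alternative thus has probability at most $K(n+1)^{36}\rho^n$, for an
absolute constant $K$.

For the second, fix one of the $3^k$ nearest neighbor walks
$x_0=0,x_1,\dots,x_k$. In a cascade along this walk, $t_k$ is the first ring at
$x_k$, and each $t_i$ with $i<k$ is the first ring at $x_i$ after $t_{i+1}$.
These rules define a time $t_0$ from the clocks alone. By the strong Markov
property, it is a sum of $k+1$ independent exponential variables of mean one.
Thus $e^{t_0/2}$ has mean $2^{k+1}$, and $t_0>4n$ with probability at most
$2^{k+1}e^{-2n}$. Since $\sum_{k<n}3^k2^{k+1}\le6^n$, we obtain
\begin{equation}\label{En}
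(P_{\sigma^0}\times P_\omega)(E_n)\le K(n+1)^{36}\rho^n+(6/e^2)^n .
\end{equation}

Here $6<e^2$. Flips to $-1$ obey the same estimate with $1-\lambda$ in place of
$\lambda$. Summing over $n\ge\lfloor t/4\rfloor$ gives
$\tilde p(t)\le Ce^{-c't}$ for some $C<\infty$ and $c'>0$. Finally, the origin
never flips if its tile initially has constant sign, so
$\tilde p(t)\le1-\lambda^6-(1-\lambda)^6\le31/32$ for all $t$. We use the first
bound for large $t$ and the second for the remaining $t$. Together they give
the theorem for $c$ small enough. \hfill$\Box$

\begin{remark}
One $c$ works for all $\lambda$. The only obstacle above is that $\rho\to1$ as
$\lambda\to1$, and for $\lambda^6\ge71/72$ a direct count can replace
Lemma~\ref{long}. If $L_T\ge n$, the cascade visits a connected set of
$k=\lceil(n+1)/54\rceil$ tiles that includes the origin's tile, and none of
them is initially all plus. Each tile is joined by an edge to six others, so a
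walk around a spanning tree shows that there are at most $36^k$ such sets.
Hence $P_{\sigma^0}(L_T\ge n)\le[36(1-\lambda^6)]^k\le2^{-n/54}$.
\end{remark}

\begin{remark}
For $0<\lambda<1$, the decay is no faster than exponential. The twelve other
sites of the three cells at the origin form a loop that contains
$\mathcal N(0)$. If they start plus and the origin starts minus, then the
origin flips at its first ring. Therefore
$\tilde p(t)\ge\lambda^{12}(1-\lambda)e^{-t}$.
\end{remark}

\section{Synchronous dynamics}

Write $\mathcal A$ and $\mathcal B$ for the two classes of the bipartition of
$\mathbb H$. In the zero-temperature Domany dynamics \cite{Domany}, the
majority rule is applied to all of $\mathcal A$ at times $1,3,5,\dots$ and to
all of $\mathcal B$ at times $2,4,6,\dots$. The initial law is again
$P_{\sigma^0}$. Since Lemma~\ref{long} holds for fixed clocks, it also gives
\cite[Theorem 3]{CNS}.

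\begin{thm}
For every $\lambda\in[0,1]$ there is a $c\in(0,\infty)$ such that, in the
synchronous dynamics, any given site flips after time $n$ with probability at
most $e^{-cn}$.
\end{thm}

{\bf Proof.} Take the given site as the origin, and let $0<\lambda<1$. The
update times satisfy (i) and (ii). A flip to $+1$ at a time $m\ge3$ has a
parent, which occurs at time $m-1$. So a flip to $+1$ at a time $m\ge2$ has a
cascade of length $m-2$. By Lemma~\ref{long}, the origin makes such a flip with
probability at most $16(4m+1)^{36}\rho^{\,m-2}$. Sum over $m>n$, treat flips to
$-1$ by symmetry, and remove the prefactor with the bound $31/32$, as in the
proof of Theorem~\ref{main}. \hfill$\Box$

\end{document}
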